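\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Matrix BV complexes and the square of the Casimir element.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Barannikov's theorem identifying the noncommutative
Batalin--Vilkovisky operator with the de Rham differential on the invariants of
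supermatrix spaces. The algebras $gl(N|N)$ and $q(N)$ are treated by one
argument. The comparison of the operators reduces to the fact that the Casimir
element of the trace form has scalar square, and the required invariant theory
is proved directly with matrix units. I also show that the acyclicity stated in
the original paper as a consequence of the theorem does not hold.
\end{abstract}

Taking traces turns products of cyclic words into invariant functions of
matrices. The main theorem of Barannikov's paper \cite{B} says that this
correspondence respects the Batalin--Vilkovisky (BV) structures. Let $V$ be a
super vector space with a scalar product, and let $F=\bigoplus F_n$ be the
noncommutative BV algebra attached to it in \cite{B1}. Put $A=gl(N|N)$ if the
scalar product is odd, and $A=q(N)$ if it is even. Then for $n\le N$ the trace
map identifies $F_n$ with the invariant polynomials of degree $n$ on
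\[
A\otimes \Pi V .
\]
It carries the BV operator and bracket of $F$ to those of this odd symplectic
space, and so carries the BV operator to the de Rham differential of
$(A\otimes\Pi V)_0$. These are Theorems 4 and 14 of \cite{B}, together with the
accompanying propositions on invariants, brackets and forms. I prove all of this
below, in both parities and in the same range of $N$.

The proof in \cite{B} takes the invariants from Schur--Weyl theory and from
Sergeev's work \cite{S}; see also \cite{Be}. It then follows matrix indices
through the three kinds of terms of the BV operator for $gl(N|N)$, and leaves
$q(N)$ to analogy. The compatibility of traces with BV operators has since been
proved for $gl(N)$ in \cite{GGHZ}, for surfaces and $q(N)$ in \cite{ANPS}, for
quivers in both parities in \cite{PP}, and by string diagrams in monoidal
categories in \cite{P}. The closest to the present note are \cite{ANPS}, which
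works with an associative superalgebra with an odd trace, and \cite{PP}.

The proof given here is shorter for three reasons. First, I compare single
contractions before $V$ is introduced, so no sign involving $V$ has to be
computed. Second, the rule for joining two cycles is just the definition of the
Casimir element $C$, and the rule for splitting a cycle follows from it because
$C^2$ is a scalar. Third, both algebras have the form $\Mat_N(D)$ with
$\dim D/[D,D]=1$, and this alone determines the invariants. Neither Schur--Weyl
nor Sergeev duality is used, and no result of the papers above is assumed.

The ingredients have known sources. The description of the BV operator by
contractions in a modular operad is from \cite{B1}. The identification of that
operad with invariant tensors is in \cite{B}, where it comes after the theorem
rather than before it. For ordinary matrices $C$ is the Goldman element, for
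which $C^2=1$ is classical \cite{KO}; for $q(N)$ it corresponds to the odd
transposition in Sergeev's algebra, cf.\ \cite{Y}. The last step of
Proposition \ref{inv} is the familiar use of the weight $(1,\dots,1)$,
cf.\ \cite{G}. I have not seen them combined into this proof elsewhere.

One assertion of \cite{B} cannot be reproved. Its Theorems 8 and 17 deduce from
the main theorem that $F$ is acyclic, and this is false in both parities.

Section \ref{sC} computes $C$ and Section \ref{sF} determines the invariants.
Section \ref{sBV} compares the BV operators. Section \ref{sDR} passes to
differential forms, and ends with counterexamples to acyclicity and a weaker
vanishing statement that does hold.

\emph{Notations}. The field $k$ is algebraically closed of characteristic zero.
Vector spaces are $\mathbb Z/2$-graded, $|a|$ is the parity of $a$, and
$[\ ,\ ]$ is the supercommutator. Permutations of tensor factors carry the
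Koszul sign, and
\[
(\varphi\otimes\psi)(a\otimes b)=(-1)^{|\psi||a|}\varphi(a)\otimes\psi(b),
\qquad
(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb' .
\]
Thus $U^{\otimes I}$ is defined for any finite set $I$; I call its factors
\emph{slots}. For a bilinear form $\beta$ on $U$, the contraction $\beta_{pq}$
moves the slots $p,q$ to the front and applies $\beta\otimes\id$. Symmetric
powers and cyclic words are taken as coinvariants; averaging identifies them
with the invariants used in \cite{B}. Matrix units are denoted by $E_{ij}$.

\section{The trace and its Casimir element.}\label{sC}

Let $V$ be finite-dimensional, with a nondegenerate supersymmetric scalar
product $l$. The two cases are labelled by $\eps\in\{0,1\}$:
\[
\begin{array}{c|c|c|c|c|c|c}
\eps & l & W & D & A=\Mat_N(D) & G & \tau\\ \hline
0 & \text{odd} & V & \End(k^{1|1}) & gl(N|N) & GL(N|N) & \lambda\str\\
1 & \text{even} & \Pi V & k[\xi]/(\xi^2+1) & q(N) & GQ(N) & \lambda\otr
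\end{array}
\]
Here $\xi$ is odd, $\otr(X+Y\xi)=\tr Y$, and $\lambda\in k^\times$ is a
normalization. For $\eps=1$ the form is moved to $W$ by
$l(\Pi a,\Pi b)=(-1)^{|a|}l(a,b)$. In both cases the form $l$ on $W$ has parity
$1+\eps$, and the flip of its arguments multiplies it by $(-1)^\eps$.

The trace $\tau=\tr\otimes\tau_D$ has parity $\eps$ and vanishes on $[A,A]$.
Moreover
\begin{equation}\label{D}
\tau(1)=0,\qquad \ker\tau_D=[D,D].
\end{equation}
Indeed, $\ker\tau_D$ is spanned by $E_{01}=[E_{00},E_{01}]$,
$E_{10}=[E_{11},E_{10}]$ and $1=[E_{01},E_{10}]$ in the first case, and by
$1=-\frac12[\xi,\xi]$ in the second. Let $m:A\otimes A\to A$ be the product.

\begin{lemma}\label{cas}
Put $\kappa=2^{\eps}/\lambda^2$. There is an element $C\in A\otimes A$ of parity
$\eps$ such that
\begin{equation}\label{C}
(\tau\otimes\tau)(Cz)=\tau m(z)\quad\text{for all }z\in A\otimes A,
\qquad C^2=(-1)^\eps\kappa .
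\end{equation}
\end{lemma}

\begin{proof}
Multiplying $\tau$ by $\lambda$ divides $C$ by $\lambda$, so let $\lambda=1$.
For $\End(U)$ with the supertrace take
$P=\sum(-1)^{|j|}E_{ij}\otimes E_{ji}$. It acts on $U\otimes U$ as the flip, so
$P^2=1$. For $z=E_{ab}\otimes E_{cd}$ both sides of the first identity equal
$(-1)^{|a|}\delta_{bc}\delta_{ad}$. This settles $\eps=0$.

For $\eps=1$ put $C_D=1\otimes\xi-\xi\otimes1$. Its two terms anticommute, so
$C_D^2=-2$. The form $\otr\otimes\otr$ on $D\otimes D$ is minus the coefficient
of $\xi\otimes\xi$. In $C_Dz$ this coefficient is $-1$ for $z=1\otimes\xi$ and
$z=\xi\otimes1$, and $0$ for $z=1\otimes1$ and $z=\xi\otimes\xi$. So the first
identity holds for $D$. For $A=\End(k^N)\otimes D$ take $C=P\otimes C_D$.
\end{proof}

The first identity in \eqref{C} says that $C$ is the \emph{Casimir element}, the
tensor inverse to the scalar product $\tau(ab)$. The formulas show that $C$ is
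nondegenerate and that the flip multiplies it by $(-1)^\eps$. Write $c$ for $C$
viewed as a bilinear form on $A^*$. Its contraction acts on multilinear forms
$\varphi$ on $A$ by
\begin{equation}\label{c}
(c_{ff'}\varphi)(z)=(-1)^{\eps|\varphi|}\varphi(C\otimes z),
\end{equation}
where $C$ occupies the slots $f,f'$.

\section{The space $F$ and invariant tensors.}\label{sF}

For a finite set $I$, let $\cS(I)$ be spanned by the products
$(u_1)\cdots(u_r)$, where the $u_j$ are nonempty words which together contain
each element of $I$ once. The symbol $(u)$ has parity $\eps$, is unchanged by
rotating $u$, and satisfies $(u)(v)=(-1)^\eps(v)(u)$. Reading the factors as the
cycles of a permutation $\sigma$ gives basis vectors $[\sigma]$, defined up to
sign. So $\cS(n)=\cS(\{1,\dots,n\})$ is $k[\mathbb S_n]$ for $\eps=0$, and is
the twisted space $k[\mathbb S_n]'$ of \cite{B} for $\eps=1$. Put
\[
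F_n=\bigl(W^{\otimes n}\otimes\cS(n)\bigr)_{\mathbb S_n},\qquad
\cO_n=S^n(W\otimes A^*)
=\bigl(W^{\otimes n}\otimes (A^{\otimes n})^*\bigr)_{\mathbb S_n}.
\]
Under concatenation, $F=\bigoplus_{n\ge0} F_n$ is the free supercommutative
algebra on the nonempty cyclic words in $W$, with parity shifted by $\eps$. The
algebra $\cO=\bigoplus \cO_n$ consists of the polynomial functions on
$\Hom(W,A)\simeq A\otimes\Pi V$.

For a word $u$, let $m_u$ multiply the slots listed in $u$, in that order.
Define
\[
T:\cS(I)\to(A^{\otimes I})^*,\qquad
T\bigl((u_1)\cdots(u_r)\bigr)=\tau m_{u_1}\otimes\cdots\otimes\tau m_{u_r}.
\]
This is well defined because $\tau$ is a trace of parity $\eps$. It is even,
commutes with relabelling, and takes products to tensor products. Hence
\[
\mu=\id\otimes T:F\to\cO
\]
is a homomorphism of algebras. It is the trace map of \cite{B}: a cyclic word
goes to the trace of the product of the corresponding matrices.

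The even subgroup of $G$ is connected, so $G$-invariance means invariance under
all $\ad y$, $y\in A$. It implies invariance under conjugation by $GL_N(k)$.

\begin{proposition}\label{inv}
For $N\ge n$, the map $T$ is an isomorphism of $\cS(n)$ onto the space of
$G$-invariant forms on $A^{\otimes n}$.
\end{proposition}

\begin{proof}
The image of $T$ is invariant, since $\ad y$ is a derivation and
$\tau\circ\ad y=0$. For $\sigma\in\mathbb S_n$ and homogeneous $d_i\in D$
consider the tensor
\begin{equation}\label{z}
E_{1\sigma(1)}d_1\otimes\cdots\otimes E_{n\sigma(n)}d_n .
\end{equation}
Call the least element of a cycle of $\sigma$ its \emph{head}. Fix a homogeneous
$d\in D$ with $\tau_D(d)=1$, and let $t_\sigma$ be the tensor \eqref{z} with $d$
at the heads and $1$ elsewhere. A product of matrix units has nonzero trace only
when consecutive indices match, so
$T[\sigma'](t_\sigma)=\pm\delta_{\sigma\sigma'}$. Thus $T$ is injective, and it
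remains to show that an invariant form $\varphi$ vanishing on all $t_\sigma$ is
zero.

\emph{Step 1.} Let $j=\sigma(i)\ne i$. Apply $\ad(E_{jj}d_j)$ to the tensor
\eqref{z} with $d_j$ replaced by $1$. Only the slots $i$ and $j$ contribute.
Since $\varphi$ kills the result, replacing $(d_i,d_j)$ by $(d_id_j,1)$ changes
the value of $\varphi$ on \eqref{z} at most by a sign. Going backwards along
each cycle, we may therefore assume that $d_j=1$ except at the heads.

\emph{Step 2.} For $x\in D$ and a cycle with head $i$, let $y=\sum E_{jj}x$,
summed over the elements $j$ of that cycle. On a tensor as at the end of Step 1,
$\ad y$ acts in the slot $i$ only, and replaces $d_i$ by $\pm[x,d_i]$. So the
value of $\varphi$ depends only on the classes of the $d_i$ modulo $[D,D]$. By
\eqref{D} it is a multiple of $\varphi(t_\sigma)$. Hence $\varphi$ kills all
tensors \eqref{z}.

\emph{Step 3.} A tensor $E_{1j_1}d_1\otimes\cdots\otimes E_{nj_n}d_n$ is either
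of the form \eqref{z} or has nonzero weight under the diagonal matrices, so
$\varphi$ kills it in any case. Thus $\varphi$ kills
\[
v_1w_1d_1\otimes\cdots\otimes v_nw_nd_n
\]
whenever the $w_i$ are arbitrary rows and the columns $v_1,\dots,v_n\in k^N$ are
the first $n$ basis vectors. By $GL_N(k)$-invariance the same holds for all
linearly independent $v_1,\dots,v_n$. Such tuples are Zariski dense because
$N\ge n$, so it holds for all $v_i$. Hence $\varphi=0$.
\end{proof}

\section{Contractions and the BV-operator.}\label{sBV}

By rotating and reordering its factors, any basis vector of
$\cS(\{f,f'\}\sqcup I)$ can be written, up to sign, in one of the two forms
below, where $\rho$ is the product of the cycles containing neither $f$ nor
$f'$. The contraction $\gamma_{ff'}$ joins two cycles or splits one:
\begin{equation}\label{gamma}
\gamma_{ff'}\bigl((fu)(f'v)\rho\bigr)=(uv)\rho,\qquad
\gamma_{ff'}\bigl((fuf'v)\rho\bigr)=\kappa\,(u)(v)\rho .
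\end{equation}
A term containing an empty cycle is zero. Clearly
$\gamma_{f'f}=(-1)^\eps\gamma_{ff'}$. So $l_{pq}\otimes\gamma_{pq}$ depends only
on the unordered pair $\{p,q\}$, and
\begin{equation}\label{DF}
\Delta=\sum_{p<q}l_{pq}\otimes\gamma_{pq}:F_n\to F_{n-2}
\end{equation}
is well defined. This is the noncommutative BV operator of \cite{B1,B2,B}, with
its Koszul signs made explicit.

The constant $\kappa$ records a convention. Counting each splitting once gives
$\kappa=1$, and summing the splittings over ordered pairs gives $\kappa=2$. For
$\eps=1$, listing the two new cycles in the other order changes the sign of
$\kappa$. Every $\kappa\ne0$ occurs in Lemma \ref{cas} for a suitable $\lambda$,
so all these conventions are covered. The standard traces $\str$ and $\otr$
correspond to $\kappa=1$ and $\kappa=2$ respectively.

On the matrix side, $b=l\otimes c$ is an odd nondegenerate supersymmetric form
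on $W\otimes A^*$. The BV operator of $\cO$ is its Laplacian, which is induced
by $\sum_{p<q}b_{pq}$ on $(W\otimes A^*)^{\otimes n}$. Separating the factors
$W$ from the factors $A^*$, it reads
\begin{equation}\label{DO}
\Delta=\sum_{p<q}l_{pq}\otimes c_{pq}:\cO_n\to\cO_{n-2}.
\end{equation}
In both algebras the odd bracket is
$\{g,h\}=\Delta(gh)-\Delta(g)h-(-1)^{|g|}g\Delta(h)$, up to the customary factor
$(-1)^{|g|}$.

\begin{proposition}\label{contr}
For every $N$ one has $c_{ff'}T=T\gamma_{ff'}$.
\end{proposition}

\begin{proof}
Both sides leave the trailing factor $\rho$ untouched, so let $\rho=1$. Let
$y\in A\otimes A$ occupy the slots $f,f'$, let $z$ fill the other slots, and put
$\bar z=(m_u\otimes m_v)(z)\in A\otimes A$. For an empty word, $m_u$ is the unit
of $A$; this agrees with \eqref{gamma} because $\tau(1)=0$. The sign in the
product of $A\otimes A$ is exactly the sign for reordering $ff'uv$ as $fuf'v$.
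Therefore
\[
T\bigl((fu)(f'v)\bigr)(y\otimes z)=(\tau\otimes\tau)(y\bar z),\qquad
T\bigl((fuf'v)\bigr)(y\otimes z)=\tau m(y\bar z).
\]
These forms have parities $0$ and $\eps$. Put $y=C$ and use \eqref{c} and
\eqref{C}:
\begin{align*}
c_{ff'}T\bigl((fu)(f'v)\bigr)(z)
 &=(\tau\otimes\tau)(C\bar z)=\tau m(\bar z)=T\bigl((uv)\bigr)(z),\\
c_{ff'}T\bigl((fuf'v)\bigr)(z)
 &=(-1)^\eps\tau m(C\bar z)=(-1)^\eps(\tau\otimes\tau)(C^2\bar z)
 =\kappa\,T\bigl((u)(v)\bigr)(z).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Barannikov]\label{main}
In both parities and for every $N$, the homomorphism $\mu:F\to\cO$ commutes with
$\Delta$ and preserves the bracket. For $n\le N$ it is an isomorphism
$F_n\simeq\cO_n^{\,G}$. In particular, for $s\le N$ the matrix BV operator on
$\bigoplus_{n\le s}\cO_n^{\,G}$ coincides with the noncommutative BV operator on
$\bigoplus_{n\le s}F_n$.
\end{theorem}

\begin{proof}
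Since $\mu=\id\otimes T$ and $T$ is even, Proposition \ref{contr} turns
\eqref{DF} into \eqref{DO} term by term. The bracket is expressed through
$\Delta$ and the product, so it is preserved too. For the isomorphism, tensor
Proposition \ref{inv} with $W^{\otimes n}$, on which $G$ acts trivially, and take
$\mathbb S_n$-coinvariants. This commutes with taking $G$-invariants, because
averaging over $\mathbb S_n$ is a $G$-equivariant projector.
\end{proof}

\section{The de Rham complex and the cohomology of $F$.}\label{sDR}

The last step is the standard odd Fourier transform, as in \cite{B}.

\begin{proposition}\label{dR}
The complex $(\cO,\Delta)$ is isomorphic to the algebraic de Rham complex of the
affine space $(A\otimes\Pi V)_0$.
\end{proposition}

\begin{proof}
Choose a basis $x_1,\dots,x_M$ of the even part of $W\otimes A^*$, and the
$b$-dual basis $y_1,\dots,y_M$ of the odd part. The $x_j$ are coordinates on
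$(A\otimes\Pi V)_0$, and $\Delta=\sum\partial_{x_j}\partial_{y_j}$. Let
$\iota_j$ be contraction with $\partial_{x_j}$. The map
\[
g(x)\,y_{j_1}\cdots y_{j_r}\longmapsto
g(x)\,\iota_{j_1}\cdots\iota_{j_r}(dx_1\wedge\cdots\wedge dx_M)
\]
is bijective and takes multiplication by $y_i$ to $\iota_i$. It takes
$\partial_{y_j}$ to $dx_j\wedge$, since these operators have anticommutator
$\delta_{ij}$ with $y_i$ and $\iota_i$ respectively, and kill $1$ and the volume
form respectively. So it takes $\Delta$ to $\sum dx_j\wedge\partial_{x_j}=d$.
\end{proof}

\begin{corollary}
One has $\Delta^2=0$ on $F$. An even series $S\in\prod_{n\ge1}F_n[[\hbar]]$
satisfies the noncommutative BV equation $\Delta e^{S/\hbar}=0$ if and only if
the formal differential form corresponding to $e^{\mu(S)/\hbar}$ is closed for
every $N$.
\end{corollary}

\begin{proof}
Both statements are checked degree by degree, and $\mu$ is injective on $F_n$
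once $N\ge n$.
\end{proof}

The Poincar\'e lemma does not make $F$ acyclic, because a closed invariant form
need not have a primitive invariant under the supergroup $G$. For example, every
contraction in $F_2$ produces an empty cycle. So $\Delta F_2=0$, and $1\in F_0$
is never exact. The failure is not confined to constants.

\begin{example}
Let $V=k$ with an even scalar product, so that $W$ is spanned by an odd letter
$\theta$. Rotation acts on $\theta^{\otimes j}$ by $(-1)^{j-1}$. So the cyclic
word $(\theta^j)$ vanishes for even $j$, and for odd $j$ it is an even element
of $F$. Thus $F=k[(\theta),(\theta^3),(\theta^5),\dots]$ is purely even. The odd
operator $\Delta$ is then zero, and the cohomology is all of $F$.
\end{example}

For an odd scalar product the following part of the vanishing statement is true.

\begin{proposition}\label{hom}
Let $\eps=0$. The cohomology of $F$ is concentrated in the span of the monomials
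with equally many even and odd letters. In particular it vanishes in odd
degrees $n$.
\end{proposition}

\begin{proof}
Choose dual bases $x_j$ of $V_0$ and $y_j$ of $V_1$, and put $h=\sum(x_jy_j)$.
This element is odd and $\Delta h=0$. Joining $h$ to a monomial at one of its
letters reproduces the monomial, with sign $+$ for a letter $x_i$ and sign $-$
for a letter $y_i$. Hence $\Delta(hg)+h\Delta(g)=(n_0-n_1)g$ for a monomial $g$
with $n_0$ even and $n_1$ odd letters. Since $\Delta$ preserves $n_0-n_1$, the
claim follows.
\end{proof}

\begin{example}
Let $\eps=0$ and $\dim V=(1|1)$, with dual letters $x,y$. The element $(x)(y)$
is closed. The nonzero monomials with two letters of each kind are $(xxyy)$,
$(xy)(x)(y)$, $(xxy)(y)$ and $(xyy)(x)$. The first is closed because its two
splittings cancel, and the second by the formula in the proof of Proposition
\ref{hom}. The last two are sent to multiples of $(xy)$. So $(x)(y)$ is not
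exact.
\end{example}

\end{document}
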